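\documentclass[aps,11pt,pre,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{First passage and additive functionals of Brownian motion\\ with resetting to its own past}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Brownian motion that is returned, at a constant rate, to the position it occupied at a uniformly chosen earlier time. This process has no renewal structure, and its first-passage problem has remained open. We obtain two groups of results. (1) In every dimension, the probability of not having found a target by time $T$ is $\exp[-(\sqrt3+o(1))(\log T)^{3/2}]$. On the line, the mean time to reach distance $x$ is asymptotic to $Cx\exp[2x/(3\sqrt3)]$ in natural units, which is exponentially smaller than for resetting to the starting point. (2) The positive occupation time, the area and the absolute area satisfy large deviation principles with speed $\sqrt{\log T}$. Their rate functions come from one general formula involving the Lambert function. The proofs use a branching representation in place of the renewal formula.
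\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)_{t\ge0}$ start at the origin of $\R^d$ and diffuse with diffusion constant $D$. At each point $t$ of a Poisson process of rate $r$, let it jump to $X_{t'}$, where $t'$ is drawn independently and uniformly from $[0,t]$. We call this process \emph{memory-reset Brownian motion} (mBM). It is also known as the preferential relocation model, or monkey walk. We measure time in units of $1/r$ and length in units of $\sqrt{D/r}$, so that $r=D=1$.

When the jumps go to the origin instead, two basic questions are well understood. The first concerns search: Evans and Majumdar \cite{EM} showed that the mean time to reach distance $x$ on the line is $\e^x-1$. The second concerns the fluctuations of additive functionals
\begin{equation}
F_T=\int_0^T f(X_t)\,\dd t.
\end{equation}
Den Hollander, Majumdar, Meylahn and Touchette \cite{HMMT} asked whether resetting can produce a large deviation principle (LDP) for $F_T$, and studied the positive occupation time, the area and the absolute area,
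\begin{equation}\label{ABC}
A_T=\int_0^T1_{[0,\infty)}(X_t)\,\dd t,\qquad B_T=\int_0^TX_t\,\dd t,\qquad C_T=\int_0^T|X_t|\,\dd t.
\end{equation}
Their analysis, which builds on \cite{MST}, was continued by Zamparo \cite{Z} and by Smith and Majumdar \cite{SM}. All of this work relies on the fact that a reset erases the past.

In mBM the past is never erased. The model was introduced on the lattice by Boyer and Solis-Salas \cite{BS} to describe foraging animals, and in the continuum by Boyer, Evans and Majumdar \cite{BEM}. The law of $X_T$ solves a closed equation and is asymptotically Gaussian with variance $2\log T$. Mailler and Uribe Bravo \cite{MU} used random recursive trees to prove limit theorems for the position and the occupation measure, and Boci and Mailler \cite{BM} proved an LDP for the position.

Much less is known about events that involve the whole path. The paper \cite{BEM} ends by singling out first passage as a challenging problem. Later work has treated correlations between recurrence times \cite{CM}, localisation by an impurity \cite{AM}, and exponential survival rates of killed Markov chains with relocations \cite{BeM}. Empirical measures of self-interacting chains on finite sets satisfy LDPs with speed $T$ \cite{BWZ}. To our knowledge, neither the survival probability nor the mean first-passage time of mBM has been determined, and no LDP is known for the functionals \eqref{ABC}.

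We answer both questions for mBM. Put $v=3\sqrt3/2$.
\begin{itemize}
\item[(1)] The hitting time $\tau$ of a target satisfies
\begin{equation}
\log\PP(\tau>T)\sim-\sqrt3\,(\log T)^{3/2}.
\end{equation}
The constant does not depend on the dimension, the target, $r$ or $D$. We also find $\log\PP(F_T\le T^\gamma)$ for $0<\gamma<1$ (Theorem~\ref{thm:surv}).
\item[(2)] The mean time to find a target at distance $x$ is $\e^{x/v+o(x)}$ in every dimension, and is asymptotic to $Cx\e^{x/v}$ on the line (Theorem~\ref{thm:mean}). Since $1/v\approx0.385$, memory gives an exponential gain over resetting to the origin at the same rate.
\item[(3)] The three functionals \eqref{ABC} satisfy LDPs with speed $\sqrt{\log T}$ and explicit rate functions (Theorems~\ref{thm:ldp} and~\ref{thm:ABC}).
\end{itemize}

We embed the occupation measure in a branching process, as Athreya and Karlin \cite{AK} did for urns. The underlying tree is the one used in \cite{MU}. For branching random walks it is known that rare events can be produced by moving the population while it is still small, both for the maximum \cite{DS,GH} and for the empirical distribution \cite{LP}. The new feature here is that the route along which the walker moves remains available for all later resets. The cost of controlling these resets produces both the exponent $3/2$ and the Lambert function.

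Section~\ref{sec:br} sets up the branching process. Section~\ref{sec:search} treats first passage, Sec.~\ref{sec:ldp} proves the general large deviation formula, and Sec.~\ref{sec:ex} applies it to \eqref{ABC}. Appendix~\ref{app} contains an estimate for ordinary Brownian motion. The positive constants $c,C$ may change from line to line.

\section{Branching in place of renewal}\label{sec:br}

A \emph{run} from $z$ is a Brownian motion $(Y_t)_{0\le t\le L}$ with generator $\Delta$ and $Y_0=z$, stopped at an independent exponential time $L$ of mean $1$. Write $\ell_t=\int_0^t\delta_{X_{t'}}\dd t'$ and $\ip f\mu=\int f\,\dd\mu$.

Fix $t_0\ge0$, equal to $0$ unless stated otherwise. Let $T_1<T_2<\cdots$ be the reset times after $t_0$. With independent mean-one exponentials $E_n$, put $s_1=0$ and $s_{n+1}=s_n+E_n/T_n$, and define
\begin{equation}
Z_s=T_n\quad(s_n\le s<s_{n+1}),\qquad \mu_s=\ell_{Z_s}.
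\end{equation}
We call $s$ the \emph{clock time}. The mass $Z_s$ of $\mu_s$ is the elapsed real time, and $\ip f{\mu_s}=F_{Z_s}$. Almost surely $T_n=n+O(n^{2/3})$, so $s_n-\log n$ converges and
\begin{equation}\label{Zlim}
\e^{-s}Z_s\to Z^*\in(0,\infty)\quad\text{a.s.}
\end{equation}

Given the path up to $t_0$, the measure $\mu_0$ consists of $\ell_{t_0}$ and one run from $X_{t_0}$. New runs are born at rate $\mu_s(\dd z)$, and each is added to $\mu_s$ in one piece at its birth. Thus the children of a run born at clock time $s$ form a Poisson process of unit intensity on $[0,L]\times(s,\infty)$. The child $(t,s')$ is born at clock time $s'$ and starts at $Y_t$. A run and its descendants form a \emph{family}, and different children have independent families. The remainder of a run after a stopping time is again a run, with the same birth time and an independent family. We call this the \emph{restart property}.

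We write $\PP_z$ for the law of the family of a run from $z$ born at clock time $0$, and $\PP_\mu$ for the law of the process started from the measure $\mu$.

The following theorem takes the place of the renewal formula of \cite{MST,HMMT}. Fix a horizon $S$, closed sets $D_s$ increasing in $s\in[0,S]$, and a bounded measurable function $h$ on $D_S$. A family is \emph{confined} if each of its runs born at a clock time $s\le S$ stays in $D_s$. For the family of a run from $z$ born at clock time $s$, let $q(s,z)=\EE[\e^{-\ip h{\mu_S}};\text{confined}]$. Put
\[
Q\psi(s,z)=\EE_z\Big[\e^{-\int_0^L\psi(s,Y_t)\dd t};\ Y_t\in D_s\text{ for all }t\le L\Big].
\]

\begin{theorem}\label{thm:FK}
For $z\in D_s$,
\begin{equation}\label{FK}
q=Qu,\qquad u(s,z)=h(z)+\int_s^S\big(1-q(s',z)\big)\,\dd s'.
\end{equation}
If a bounded function $\psi$ satisfies $\psi(s,z)\le h(z)+\int_s^S(1-Q\psi(s',z))\,\dd s'$ for all $s$ and all $z\in D_s$, then $\psi\le u$.
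\end{theorem}

\begin{proof}
Define $q_n$ like $q$, with the extra requirement that the family has at most $n$ generations by clock time $S$. Define $u_n$ from $q_n$ as in \eqref{FK}. Then $q_0=0$. Conditioning on the first run and applying the exponential formula to its children gives $q_{n+1}=Qu_n$. Since $q_n\uparrow q$, we obtain \eqref{FK}. The map $Q$ is nonnegative and decreasing, so induction gives $\psi\le u_n$ for every $n$.
\end{proof}

Let $\LW\colon[-1/\e,\infty)\to[-1,\infty)$ be the Lambert function, the inverse of $u\mapsto u\e^u$. Let $\xi$ be the compound Poisson process of rate $1$ whose jumps have the law of $Y_L-Y_0$, and let $P_s$ be its semigroup. A coordinate of a jump has variance $2$ and moment generating function
\[
m(\theta)=\frac1{1-\theta^2},\qquad|\theta|<1.
\]

\begin{lemma}\label{lem:basic}
{\rm(a)} Let $h>-1$ be a constant with $h\e^{h+s}>-1/\e$, and put $U=\LW(h\e^{h+s})$. Then $\EE_\mu\e^{-hZ_s}=\e^{-U\mu(\R^d)}$ and $\EE_z\e^{-hZ_s}=1/(1+U)$. If the process starts from a measure of mass $M$ and at most one run, then
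\begin{equation}\label{mass}
\PP\Big(\sup_s\e^{-s}Z_s\ge y\Big)\le2\e^{2M/5-y/4}.
\end{equation}
{\rm(b)} We have $\EE_\mu\ip f{\mu_s}=\e^s\ip{P_sf}\mu$. If $\mathcal H$ is a half-space at signed distance $x$ from $z$ and $0\le\theta<1$, then
\begin{equation}\label{first}
\EE_z\mu_s(\mathcal H)\le m(\theta)\e^{m(\theta)s-\theta x},\qquad
\PP_z(\mathcal H\text{ is hit by clock time }s)\le\e^{m(\theta)s-\theta x}.
\end{equation}
{\rm(c)} Let $V\ge0$, and let $H$ be the time at which $Y$ hits a closed set $O$. Then
\begin{equation}\label{line}
\EE\Big[\e^{-\int_0^tV(X_{t'})\dd t'};\ X\text{ hits }O\text{ by time }t\Big]\le(1+t)\,\EE_0\Big[\e^{-\int_0^HV(Y_{t'})\dd t'};\ H\le t\Big].
\end{equation}
\end{lemma}

\begin{proof}
(a) For constant $h$ and $D_s=\R^d$, equation \eqref{FK} reads $u'=u/(1+u)$ in the remaining clock time. This is solved by $U$. The comparison statement gives $u\ge U>-1$, so $u=U$ by uniqueness. For \eqref{mass}, take $h=-\e^{-s}/4$, use $\LW(-1/4)>-2/5$, and apply Doob's inequality to $\exp(\e^{-s}Z_s/4)$.

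(b) Let $\mathcal Rf(z)=\EE_z\int_0^Lf(Y_t)\dd t=\EE_zf(Y_L)$. Then $\partial_s\EE\ip f{\mu_s}=\EE\ip{\mathcal Rf}{\mu_s}$, which gives the mean. Take $z=0$ and $\mathcal H=\{y_1\ge x\}$. The function $\e^{\theta y_1}$ is an eigenfunction of $\mathcal R$ with eigenvalue $m(\theta)$, and the first bound follows. Its sum over the starting points of the runs born by clock time $s$ has mean $\e^{m(\theta)s}$. A run from $y$ hits $\mathcal H$ with probability $\e^{-(x-y_1)_+}\le\e^{\theta(y_1-x)}$, which gives the second bound.

(c) Condition on the reset times and on the earlier times to which they point. The ancestral line of the endpoint of each run, with the last run cut at $t$, is then a Brownian path of duration at most $t$. Its occupation measure is dominated by $\ell_t$. These lines cover the range of $X$, and their expected number is $1+t$.
\end{proof}

\section{Two properties of the search time}\label{sec:search}

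\subsection{Survival probability and lower tails}

For $0\le\gamma<1$ and $\rho\ge0$, define
\begin{equation}
w_\gamma(\rho)=\max_{0\le\theta\le1}(1-\theta^2)(\gamma+\theta\rho),\qquad
\Psi(\gamma)=\int_0^\infty\sqrt{(1-w_\gamma(\rho))_+}\,\dd\rho.
\end{equation}
The maximum is attained at some $\theta\le1/\sqrt3$. We have $w_0(\rho)=\rho/v$, and so $\Psi(0)=2v/3=\sqrt3$.

\begin{theorem}\label{thm:surv}
Let $d\ge1$.

{\rm(a)} Let $\mathcal K$ be a closed set of positive Lebesgue measure, contained in a closed half-space that does not contain the origin. Its hitting time $\tau$ satisfies
\[
\lim_{T\to\infty}\frac{\log\PP(\tau>T)}{(\log T)^{3/2}}=-\sqrt3.
\]

{\rm(b)} Let $f\ge0$ be bounded and measurable, not a.e.\ zero, and zero outside a half-space. For $0<\gamma<1$,
\[
\lim_{T\to\infty}\frac{\log\PP(F_T\le T^\gamma)}{(\log T)^{3/2}}=-\Psi(\gamma).
\]
\end{theorem}

For $d=1$, part (a) includes a point target $x>0$, because mBM first enters $[x,\infty)$ at $x$. The proof uses the following growth estimate.

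\begin{lemma}\label{lem:growth}
Let $f\ge0$ be not a.e.\ zero, and let $w>w_\gamma(\rho)$. Then
\[
\lim_{s\to\infty}\ \inf_{|z|\le\rho s}\PP_z\big(\ip f{\mu_{ws}}>\e^{\gamma s}\big)=1.
\]
\end{lemma}

\begin{proof}
By compactness we may assume that $z/s\to-w\nu$ for a vector $\nu$ with $|\nu|\le\rho/w$. With $\beta=w-w_\gamma(\rho)$, we have $m(\theta)-\theta|\nu|\ge(\gamma+\beta)/w$ for all $\theta\in[0,1)$. Fix $\delta>0$, and let $O_K$ be the ball with centre $K\nu$ and radius $\delta K$. By Lemma~\ref{lem:basic}(b) and Cram\'er's lower bound for $\xi$, we can fix $K$ so large that
\begin{equation}\label{GW}
\int_0^K\EE_0\mu_{s'}(O_K)\,\dd s'\ge\e^{K(\gamma+3\beta/4)/w}.
\end{equation}

Cut the clock axis into blocks of length $K$. The \emph{clan} of a run consists of the run and its descendants born in the same block. Its \emph{successors} are the children of clan members that are born in the next block, at a displacement in $O_K$ from the starting point of the run. Successors have independent families, and their birth times are independent and uniform in their block. Hence a run with a uniform birth time is the root of a Galton--Watson tree of successors. The mean offspring number is the left side of \eqref{GW}.

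The initial run has infinitely many children, which are the roots of independent trees of this kind. Almost surely one tree survives, and then its exponential growth rate is the logarithm of its mean. Consider the runs born in the last complete block before $ws$ that have a parent in an earlier block and start within $2\delta ws$ of the origin. With probability tending to one there are at least $\e^{(\gamma+\beta/2)s}$ of them. Given their starting points, their paths are independent.

A run from $y$ satisfies $\int_0^Lf(Y_t)\dd t\ge c$ with probability at least $\e^{-C(1+|y|)}$, where $c,C$ depend only on $f$. Indeed, the density of being alive at time $1+|y|$ at a given point of the unit ball has a lower bound of this form. From a uniform point of that ball, the integral is positive with positive probability. Taking $2C\delta w<\beta/4$ and applying Chebyshev's inequality finishes the proof.
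\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surv}]
Put $s=\log T$ and let $\eps>0$ be small. For (a), take $f=1_{\mathcal K}$ and $\gamma=0$, and note that $\tau>T$ implies $F_T\le T^\gamma$.

\emph{Upper bound.} Start the clock at $t_0=s^2$ and put $S=(1-\eps)s$. By \eqref{mass}, $\PP(Z_S>T)\le2\exp(2s^2/5-T^\eps/4)$, which is negligible. If $Z_S\le T$ and $F_T\le T^\gamma$, then no child of $\ell_{t_0}$ has a family that contributes more than $T^\gamma$ to $\ip f{\mu_S}$. Given the path up to $t_0$, this has probability
\[
\exp\Big(-\int_0^{t_0}V(X_t)\,\dd t\Big),\qquad V(z)=\int_0^S\PP_z\big(\ip f{\mu_{s'}}>T^\gamma\big)\,\dd s'.
\]
Let $\kappa(\rho)=(1-2\eps-w_\gamma(\rho))_+$. Lemma~\ref{lem:growth}, applied on a finite grid of values of $\rho$, shows that $V(z)\ge s\kappa(|z|/s)$ for all $z$ once $s$ is large.

Choose $y$ with $\kappa(y)=\eps$. Paths that stay in the ball of radius $ys$ up to $t_0$ contribute at most $\e^{-\eps s^3}$. Since $\kappa$ is nonincreasing, \eqref{line} and Lemma~\ref{lem:cross}(i) bound the contribution of the other paths by
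\[
(1+s^2)\exp\Big(-s^{3/2}\Big[\int_0^y\sqrt{\kappa}-o(1)\Big]\Big).
\]
The integral tends to $\Psi(\gamma)$ as $\eps\downarrow0$.

\emph{Lower bound.} Choose coordinates in which the half-space is $\mathcal H=\{z_1\le-x_0\}$. In case (a) we have $x_0>0$ and put $\eta=x_0/2$. In case (b) put $\eta=1$. Now take $t_0=0$, $S=(1+\eps)s$ and $\kappa(\rho)=(1+2\eps-w_\gamma(\rho_+))_+$, and let $y$ be the first zero of $\kappa$.

Let $\mathcal E$ be the following event. The first coordinate $Y^1$ of the first run reaches $ys$ at a time $H\le s^2$, before it reaches $-\eta$. Moreover, this run has no child $(t,s')$ with $t\le H$ and $s'<s\kappa(Y^1_t/s)$. For large $s$, Lemma~\ref{lem:cross}(ii) gives
\begin{align}
\PP(\mathcal E)&=\EE_0\Big[\e^{-\int_0^H(1+s\kappa(Y^1_t/s))\dd t};\ \min_{[0,H]}Y^1>-\eta,\ H\le s^2\Big]\nonumber\\
&\ge\exp\Big(-s^{3/2}\Big[\int_0^y\sqrt{\kappa+\eps}+o(1)\Big]\Big)-\e^{-s^2}.\label{PE}
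\end{align}

Given $\mathcal E$, the piece $[0,H]$ has on average at most $s^2S$ children before clock time $S$. A child with first coordinate $\rho s$ has at most $s(w_\gamma(\rho_+)-\eps)$ clock time left. The same holds, with $\rho=y$, for the remainder of the first run. Apply \eqref{first} with the maximiser $\theta\le1/\sqrt3$ in $w_\gamma(\rho_+)$. For each of these families, both the expected mass in $\mathcal H$ and the probability of hitting $\mathcal H$ by clock time $S$ are at most $C\e^{(\gamma-\eps)s}$.

The piece $[0,H]$ itself avoids $\mathcal H$ in case (a), and contributes at most $Cs^2$ to $\ip f{\mu_S}$ in case (b). Hence, with conditional probability tending to one, $\mathcal H$ is not hit by clock time $S$ in case (a), and $\ip f{\mu_S}\le T^\gamma$ in case (b). By \eqref{Zlim} for the remainder of the first run, also $Z_S>T$ with conditional probability tending to one. The required probability is therefore at least $\frac12\PP(\mathcal E)$. Letting $\eps\downarrow0$ in \eqref{PE} completes the proof.
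\end{proof}

The lower bound shows how survival can be achieved. The walker dashes to a distance $v\log T$ from the target, and then avoids resetting to each part of its escape route for as long as that would be dangerous. Avoidance costs of order $\log T$ per unit of time spent on the route, so the best speed is of order $\sqrt{\log T}$.

\subsection{Mean search time}

Let $\tau_x$ be the hitting time of a closed ball of fixed positive radius at distance $x$ from the origin. For $d=1$ this is the hitting time of the point $x$.

\begin{theorem}\label{thm:mean}
{\rm(a)} In every dimension, $\log\EE\tau_x\sim x/v$ as $x\to\infty$.

{\rm(b)} For $d=1$, the ratio $\tau_x/(x\e^{x/v})$ converges in law, and with all positive moments, to a random variable with values in $(0,\infty)$. In particular, there is a $C\in(0,\infty)$ such that
\[
\EE\tau_x\sim Cx\exp\Big(\frac{2x}{3\sqrt3}\Big).
\]
\end{theorem}

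We use the following result of A\"\i d\'ekon \cite[Theorem 1.1 and Sec.~3.1]{A}. Consider a non-lattice supercritical branching random walk on $\R$ that survives a.s.; infinitely many children are allowed. Suppose that the positions $V_i$ in the first generation satisfy
\begin{equation}\label{bdry}
\EE\sum_i\e^{-V_i}=1,\qquad\EE\sum_iV_i\e^{-V_i}=0,\qquad\EE\sum_iV_i^2\e^{-V_i}<\infty,
\end{equation}
and that $\sum_i(1+(V_i)_+)\e^{-V_i}$ is square integrable. (The last assumption is stronger than the one in \cite{A}.) Let $M_n$ be the minimal position in generation $n$. Then $M_n-\frac32\log n$ converges in law to a continuous distribution on $\R$, and
\begin{equation}\label{Aid}
\PP\big(M_n\le\tfrac32\log n-y\big)\le C(1+y)\e^{-y},\qquad n\ge1,\ y\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Let $\sigma_x$ be the clock time at which the target is first hit, when $t_0=0$.

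\emph{Step 1: a uniform tail bound.} Let $b\ge0$ be nondecreasing and $2$-Lipschitz, with $\PP(\sigma_x\le b(x))\ge\frac12$ for all $x\ge0$. We claim that
\begin{equation}\label{UI}
\PP\big(\tau_x>\e^{b(x)+2n}\big)\le C\e^{-cn^{3/2}},\qquad x\ge0,\ n\ge1.
\end{equation}
Start the clock at $t_0=\sqrt n$ and put $S=b(x)+n$. By \eqref{mass} and \eqref{line}, outside an event of probability $C\e^{-cn^{3/2}}$ we have $Z_S\le\e^{b(x)+2n}$ and $|X_t|\le n/4$ for $t\le t_0$. When the latter holds, the family of each child of $\ell_{t_0}$ born before clock time $n/2$ hits the target by clock time $S$ with probability at least $\frac12$. The probability that none does is at most $\e^{-n^{3/2}/4}$. This proves \eqref{UI}.

\emph{Step 2: proof of {\rm(a)}.} By Lemma~\ref{lem:growth} with $\gamma=0$, we may take $b(x)=(1+\eps)x/v+C$ for any small $\eps>0$. Then \eqref{UI} gives the upper bound. Taking $\theta=1/\sqrt3$ in \eqref{first} gives $\PP(\sigma_x\le s)\le\e^{3(s-x/v)/2}$. Since $\tau_x\ge Z_s$ when $\sigma_x>s$, the lower bound follows from \eqref{Zlim}.

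\emph{Step 3: distance as generation number.} Let $d=1$ and fix $\delta>0$. We stop ancestral lines at successive levels, as in \cite{N}. Generation $n$ consists of the points at which an ancestral line visits $n\delta$ for the first time. Mark each such point $i$ with the birth time $s_i$ of the run that contains it. By the restart property, the marks form a branching random walk whose minimum in generation $n$ is $\sigma_{n\delta}$. It is non-lattice, and each individual has infinitely many children.

For $\lambda\ge1$, let $\Sigma_\lambda=\sum_i\e^{-\lambda s_i}$, summed over the first generation. Let $H$ be the time at which $Y$ hits $\delta$. Summing over the number $k$ of births along a line gives
\begin{equation}\label{Sig}
\EE\Sigma_\lambda=\sum_{k\ge0}\lambda^{-k}\,\EE_0\Big[\e^{-H}\frac{H^k}{k!}\Big]=\e^{-\delta\sqrt{1-1/\lambda}}.
\end{equation}
Let $\alpha_k$ be the supremum, over starting points below $\delta$, of the second moment of the sum restricted to lines with at most $k$ births. Given the first run, this sum has mean at most $1+L$ and variance at most $L\alpha_{k-1}/2$. Hence $\alpha_k\le5+\alpha_{k-1}/2$, and $\EE\Sigma_\lambda^2\le10$.

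Give the point $i$ of generation $n$ the position $V_i=\frac32(s_i-n\delta/v)$. Evaluating \eqref{Sig} and its first two derivatives at $\lambda=\frac32$ verifies \eqref{bdry}. The sum $\sum_i(1+(V_i)_+)\e^{-V_i}$ is at most $C\Sigma_1$, so it is square integrable. Consequently $\sigma_{n\delta}-n\delta/v-\log n$ converges in law.

\emph{Step 4: return to real time.} Let $\mathcal F_k$ be generated by the tree of runs with all lines stopped at level $k\delta$. Then
\[
\PP\big(M_n\ge\tfrac32\log n+y\mid\mathcal F_k\big)=\prod_i\PP\big(M_{n-k}\ge\tfrac32\log n+y-V\big)\Big|_{V=V_i},
\]
where the product is over generation $k$. Each factor converges as $n\to\infty$. So does the product, by \eqref{Aid} and the a.s.\ finiteness of $\sum_i(1+|V_i|)\e^{-V_i}$. The variable $Z^*$ is measurable with respect to $\bigvee_k\mathcal F_k$. Approximating the events $\{Z^*>z\}$ by events in $\mathcal F_k$, we see that the tight sequence $(Z^*,\sigma_{n\delta}-n\delta/v-\log n)$ converges in law.

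Since $Z_{\sigma_x-}\le\tau_x\le Z_{\sigma_x}$ and $\sigma_x\to\infty$, we have $\tau_x\sim Z^*\e^{\sigma_x}$ a.s. This proves convergence in law of $\tau_x/(x\e^{x/v})$ along $x\in\delta\mathbb N$. The limit is the same for all $\delta=1/j$ with $j\in\mathbb N$, because these lattices contain $\mathbb N$. Monotonicity of $\tau_x$ extends the convergence to real $x$. Finally, Step 3 allows the choice $b(x)=x/v+\log(1+x)+C$ in \eqref{UI}, which gives convergence of the moments.
\end{proof}

\begin{remark}
{\rm In the original units, the mean time to reach distance $x$ on the line is $r^{-1}\EE\tau_{x\sqrt{r/D}}$. It diverges as $r\to\infty$ by Theorem~\ref{thm:mean}. It also diverges as $r\downarrow0$, because the first run alone gives $\EE\tau_x\ge1-\e^{-x}$. As in \cite{EM}, intermediate rates are best.}
\end{remark}

\section{Large deviations of additive functionals}\label{sec:ldp}

From now on $d=1$ and $a=\sqrt{\log T}$. Let $f$ satisfy $|f(z)|\le C(1+|z|)$ and be not a.e.\ constant. Assume that $f$ is either nondecreasing, or even and nondecreasing on $[0,\infty)$. With $N$ a standard Gaussian variable, put
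\[
\bar F_T=\frac1T\int_0^Tf(X_t/a)\,\dd t,\qquad G(z)=\EE f(z+\sqrt2N).
\]
The function $G$ is smooth, with $G'(z)>0$ and $G(-z)\le G(z)$ for $z>0$. Define
\[
\omega(x)=\sqrt{1+\LW(x)}\quad(x\ge-1/\e),\qquad\omega(x)=0\quad(x<-1/\e).
\]
On $[-1/\e,\infty)$ this function is increasing, concave and unbounded, with $\omega(-1/\e)=0$, $\omega(0)=1$ and $\omega'(0)=\frac12$.

\begin{theorem}\label{thm:ldp}
For $G(0)<\phi<G(\infty)$,
\begin{equation}\label{chi}
\lim_{T\to\infty}\frac{\log\PP(\bar F_T\ge\phi)}{\sqrt{\log T}}=-\chi(\phi),\qquad
\chi(\phi)=\inf_{\lambda>0}\int_0^\infty\omega\big(\lambda[\phi-G(z)]\big)\,\dd z.
\end{equation}
\end{theorem}

The formula contains an infimum over the tilting parameter, where a Legendre transform would have a supremum. We need three lemmas.

\subsection{Properties of the rate function}

For fixed $\phi$, write $g=\phi-G$ and $\Phi(\lambda,y)=\int_0^y\omega(\lambda g(z))\,\dd z$.

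\begin{lemma}\label{lem:chi}
{\rm(a)} On $(G(0),G(\infty))$, the function $\chi$ is continuous and increases strictly from $0$ to $\infty$.

{\rm(b)} For every $\eps>0$ there are $\lambda,y>0$ such that $\lambda g(y)>-1/\e$ and, at $(\lambda,y)$,
\[
\partial_\lambda\Phi<0,\qquad\Phi-\lambda\,\partial_\lambda\Phi\le\chi(\phi)+\eps.
\]
\end{lemma}

\begin{proof}
(a) The integral in \eqref{chi} is finite for large $\lambda$. It tends to infinity as $\lambda\downarrow0$ and as $\lambda\to\infty$, locally uniformly in $\phi$. Locally, therefore, the infimum can be restricted to a compact subset of $(0,\infty)$. This gives strict monotonicity.

For $\phi'$ slightly larger than $\phi$, define $\lambda'$ by $\phi'+1/(\e\lambda')=\phi+1/(\e\lambda)$. Then
\[
\lambda'(\phi'-G)+1/\e=(\lambda'/\lambda)\big(\lambda(\phi-G)+1/\e\big).
\]
By concavity the integrand grows by a factor of at most $\lambda'/\lambda$, which proves continuity. The choice $\lambda=1/(\phi-G(0))$ shows that $\chi(\phi)\to0$ as $\phi\downarrow G(0)$. Since $\omega\ge1$ on $[0,\infty)$,
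\begin{equation}\label{corner}
\chi(\phi)\ge G^{-1}(\phi),
\end{equation}
where $G$ is inverted on $[0,\infty)$. The right side diverges as $\phi\uparrow G(\infty)$.

(b) For small $\eta>0$, define $y(\lambda)$ by $\lambda g(y(\lambda))=-1/\e+\eta$. This is possible on an interval $(\lambda_\eta,\infty)$, and $y(\lambda)\to\infty$ as $\lambda\downarrow\lambda_\eta$. Put $J(\lambda)=\Phi(\lambda,y(\lambda))-\omega(-1/\e+\eta)\,y(\lambda)$. By concavity of $\omega$,
\[
J'(\lambda)=(\partial_\lambda\Phi)(\lambda,y(\lambda))=\int_0^{y(\lambda)}g\,\omega'(\lambda g)\le\frac12\int_0^{y(\lambda)}g.
\]
Thus $J'<0$ near $\lambda_\eta$, while $J(\lambda)\to\infty$ as $\lambda\to\infty$. So $J$ attains its minimum at a critical point $\lambda$. The minimum is at most $\chi(\phi)$, since the integral in \eqref{chi} is infinite for $\lambda\le\lambda_\eta$ and at least $J(\lambda)$ otherwise.

At the critical point $\int_0^{y(\lambda)}g\ge0$, which bounds $y(\lambda)$ independently of $\eta$. Hence $\Phi(\lambda,y(\lambda))\le\chi(\phi)+\eps/2$ for small $\eta$. Increasing $y$ slightly makes $\partial_\lambda\Phi$ slightly negative.
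\end{proof}

\subsection{Reduction to the early part of the path}

The next lemma shows that $\bar F_T$ is essentially decided by a real time of order $a$.

\begin{lemma}\label{lem:freeze}
Fix $R\ge1$ and $\eps>0$. Suppose that, at a given clock time, the occupation measure $\mu$ has mass $t_1\in[1,a^3]$ and is supported in $[-Ra,Ra]$. For large $T$, the conditional probability that
\[
\big|\bar F_T-t_1^{-1}\ip{G(\cdot/a)}\mu\big|>\eps
\]
is at most $C(\e^{-Ra/2}+\e^{-ct_1})$, where $c,C$ depend only on $f,R,\eps$.
\end{lemma}

\begin{proof}
By linearity it suffices to treat an a.e.\ continuous $f$ with $0\le f(z)\le1+|z|$. Put $f_a=f(\cdot/a)$ and work under $\PP_\mu$. For $S\le2a^2$, let $k_s=P_{S-s}f_a$, so that $k_s(z)\le3+|z|/a$. The process $\e^{-s}\ip{k_s}{\mu_s}-\ip{k_0}\mu$ is the compensated sum of its jumps $\e^{-s}\int_0^Lk_s(Y_t)\dd t$. Write it as $M'_s+M''_s$, by splitting $k_s$ into its parts on $|z|\le4(Ra+s)$ and on $|z|>4(Ra+s)$.

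The second part is at most $C\e^{|z|/2-Ra-s}$. Since $m(\frac12)=\frac43$, Lemma~\ref{lem:basic}(b) gives
\[
\EE|M''_S|\le Ct_1\int_0^\infty\e^{Ra/2+s/3-Ra-s}\,\dd s\le Ct_1\e^{-Ra/2}.
\]
The jumps of $M'$ are at most $CL(1+s)\e^{-s}$. Hence, for small $|\theta|$,
\[
\exp\Big(\theta M'_s-C\theta^2\int_0^s(1+s')^2\e^{-2s'}Z_{s'}\,\dd s'\Big)
\]
is a supermartingale. By \eqref{mass}, the integral is at most $Ct_1$ except with probability $2\e^{-t_1/10}$. Markov's inequality now shows that, for each fixed $\delta>0$,
\begin{equation}\label{conc}
\big|\e^{-S}\ip{f_a}{\mu_S}-\ip{P_Sf_a}\mu\big|\le\delta t_1
\end{equation}
except with probability $C(\e^{-Ra/2}+\e^{-ct_1})$.

Apply \eqref{conc} to $f$ and to the constant $1$, at $S_\pm=\log(T/t_1)\pm2\delta$. For small $\delta$ we get $Z_{S_-}\le T\le Z_{S_+}$, and therefore
\[
\e^{-2\delta}\big(t_1^{-1}\ip{P_{S_-}f_a}\mu-\delta\big)\le\bar F_T\le\e^{2\delta}\big(t_1^{-1}\ip{P_{S_+}f_a}\mu+\delta\big).
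\]
As $S_\pm/a^2\to1$, the central limit theorem for $\xi$ and uniform integrability give $P_{S_\pm}f_a(a\zeta)\to G(\zeta)$, uniformly for $|\zeta|\le R$. It remains to take $\delta$ small.
\end{proof}

On a bounded clock interval, equation \eqref{FK} with slowly varying data can be solved point by point.

\begin{lemma}\label{lem:slow}
Fix $S$, increasing closed sets $D_s$, and a bounded Lipschitz function $h>-1$ on $D_S$. Suppose that $h\e^{h+S-s}\ge-1/\e+\eta$ on $D_s$ for some $\eta>0$ and all $s$. Put $U(s,\cdot)=\LW(h\e^{h+S-s})$. Let $u,q$ be as in Theorem~\ref{thm:FK}, for the function $h(\cdot/a)$ and the sets $aD_s$. As $a\to\infty$:

{\rm(a)} $u(s,z)\ge U(s,z/a)-o(1)$ and $q(s,z)\le C$, uniformly in $s$ and $z\in aD_s$;

{\rm(b)} $u(0,z)=U(0,z/a)+o(1)$ and $q(0,z)\ge c$, uniformly for $z/a$ in a compact subset of the interior of $D_0$.
\end{lemma}

\begin{proof}
(a) On $D_s$, the function $U(s,\cdot)$ is uniformly Lipschitz and satisfies $1+U\ge c_0$ for some $c_0\in(0,1)$. Also $\partial_sU=-U/(1+U)$ and $U(S,\cdot)=h$. Put
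\[
\psi(s,z)=U(s,z/a)-\epsilon_s,\qquad\epsilon_s=a^{-1/2}\e^{3(S-s)/c_0^2}.
\]
For large $a$ we have $1+\psi\ge c_0/2$. Comparing $\psi(s,Y_t)$ with $\psi(s,z)$ along a run that stays in $aD_s$ gives
\begin{align*}
Q\psi(s,z)&\le\frac1{1+\psi(s,z)}+\frac Ca\,\EE_0\Big[\e^{(1-c_0/2)L}L\max_{t\le L}|Y_t|\Big]\\
&\le\frac1{1+U(s,z/a)}+\frac{3\epsilon_s}{c_0^2}=1+\partial_s\psi(s,z).
\end{align*}
After integration over $[s,S]$, Theorem~\ref{thm:FK} yields $u\ge\psi$ and $q\le2/c_0$.

(b) Let $z/a\to\zeta$ in the interior of $D_0$. A family has bounded range up to clock time $S$. So Fatou's lemma and Lemma~\ref{lem:basic}(a) give
\[
\liminf q(s,z)\ge\EE_0\e^{-h(\zeta)Z_{S-s}}=\frac1{1+U(s,\zeta)}.
\]
Applying Fatou's lemma in \eqref{FK} then gives $\limsup u(0,z)\le U(0,\zeta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ldp}}

\begin{proof}[Upper bound]
\emph{Step 1: a bounded clock interval.} Fix $\Lambda>\chi(\phi)$, put $R=2\Lambda+2$, and let $\eps>0$ be small. Start the clock at $t_0=\delta a$, where $\delta=\eps^2/(4\Lambda)$. Call an event negligible if its probability is at most $\e^{-\Lambda a+o(a)}$. By \eqref{line}, leaving $[-\eps a,\eps a]$ by time $t_0$ is negligible. We condition on a path up to $t_0$ that does not do so.

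Take $K=\Lambda/c$, with $c$ from Lemma~\ref{lem:freeze}. Lemma~\ref{lem:basic}(a) gives
\[
\PP(Z_S<Ka)\le\exp\big(Ka-\delta a\,\LW(\e^{1+S})\big),
\]
and we fix $S$ so large that this is negligible. The event $Z_S>a^3$ is negligible by \eqref{mass}. Leaving $[-Ra,Ra]$ by clock time $S$ is negligible by \eqref{first} with $\theta=\frac12$. By Lemma~\ref{lem:freeze}, outside a negligible event,
\begin{equation}\label{red}
\big|\bar F_T-Z_S^{-1}\ip{G(\cdot/a)}{\mu_S}\big|\le\eps.
\end{equation}
For the rest of the upper bound, let $g(\zeta)=\phi-2\eps-G(|\zeta|\wedge R)$. This function is positive on $[-\eps,\eps]$. Since $G(\zeta)\le G(|\zeta|)$, it remains to bound the probability of
\[
\mathcal A=\big\{\ip{g(\cdot/a)}{\mu_S}\le-\eps Z_S\big\}.
\]

\emph{Step 2: choice of the tilt.} Let $\Theta$ be the largest value of $-\e^{-s}g(z/a)$, where $z$ lies on a run born at clock time $s\le S$. On $\mathcal A$ we have $\eps\e^{-S}\le\Theta\le\|g\|_\infty$. Hence there is a finite set of numbers $\lambda>0$, independent of $a$, one of which satisfies
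\begin{equation}\label{bin}
1/\e-2\eps\le\lambda\Theta\le1/\e-\eps.
\end{equation}
Fix one $\lambda$ from this set and apply Lemma~\ref{lem:slow} with
\[
D_s=\{\lambda\e^{-s}g\ge-1/\e+\eps\},\qquad h=\LW(\lambda\e^{-S}g),\qquad U(s,\cdot)=\LW(\lambda\e^{-s}g).
\]
Call $(s,z)$ \emph{critical} if $\lambda\e^{-s}g(z/a)\le-1/\e+2\eps$. Under \eqref{bin}, all families are confined, and some run contains a point that is critical for its birth time. Define $p(s,z)$ like $q(s,z)$, with the extra requirement that the family contains such a run.

Since $\LW(x)\le x$, we have $\ip{h(\cdot/a)}{\mu_S}\le0$ when $\mathcal A$ and \eqref{bin} hold. We insert the weight $\e^{-\ip{h(\cdot/a)}{\mu_S}}$ and sum over the families that may contain a critical point. The Mecke formula for Poisson processes bounds the probability that both $\mathcal A$ and \eqref{bin} hold by
\begin{equation}\label{pbound}
\e^{-\ip{u(0,\cdot)}{\ell_{t_0}}}\Big[p(0,X_{t_0})+q(0,X_{t_0})\int_0^S\ip{p(s,\cdot)}{\ell_{t_0}}\,\dd s\Big]\le Ca\sup_{s\le S,\,|z|\le\eps a}p(s,z).
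\end{equation}
Here we used that $u(0,\cdot)\ge0$ on $[-\eps a,\eps a]$ for large $a$.

\emph{Step 3: one ancestral line.} Let $H_s$ be the first time $t$ at which $(s,Y_t)$ is critical, and put $I_t=\int_0^t(1+u(s,Y_{t'}))\dd t'$. Either the first run reaches a critical point, or the family of one of its children does. The Mecke formula, the restart property and the bound $q\le C$ give
\[
p(s,z)\le C\,\EE_z\Big[\e^{-I_{H_s}}+\int_0^{H_s}\dd t\,\e^{-I_t}\int_s^Sp(s',Y_t)\,\dd s'\Big].
\]
At noncritical points, Lemma~\ref{lem:slow}(a) gives, for large $a$,
\begin{equation}\label{pot}
1+u(s,z)\ge c+(1-\eps)\,\omega\big(\lambda\e^{-s}g(z/a)\big)^2.
\end{equation}
We iterate the inequality for $p$. The remainder after $n$ steps is at most $C(CS/c)^n/n!$, so
\begin{equation}\label{spine}
p(s,z)\le\sum_{n\ge0}C^{n+1}\int\EE_z\Big[\e^{-\int_0^H(1+u(s(t),Y_t))\dd t};\ t_n\le H<\infty\Big]\prod_{i=1}^n\dd t_i\,\dd s_i.
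\end{equation}
The integral is over $0<t_1<\dots<t_n$ and $s<s_1<\dots<s_n<S$; for $n=0$ the condition $t_n\le H$ is omitted. The function $s(t)$ starts at $s$ and jumps to $s_i$ at time $t_i$, and $H$ is the first time at which $(s(t),Y_t)$ is critical.

The constant $c$ in \eqref{pot} supplies a factor $\e^{-ct_n}$. The sum of the integrals of this factor in \eqref{spine} is at most $C\e^{CS/c}$. It therefore suffices to bound
\begin{equation}\label{last}
\EE_z\Big[\exp\Big(-(1-\eps)\int_0^H\omega\big(\lambda\e^{-s(t)}g(Y_t/a)\big)^2\dd t\Big);\ H<\infty\Big],
\end{equation}
uniformly over $|z|\le\eps a$ and nondecreasing step functions $s(\cdot)$ with values in $[0,S]$.

\emph{Step 4: removing the clock.} Let $\lambda_1$ be the value of $\lambda\e^{-s(t)}$ at the first zero of $g(Y_t/a)$, and let $Y^*_t=\max_{t'\le t}|Y_{t'}|$. Before that zero, $g(Y^*_t/a)>0$ and $\lambda\e^{-s(t)}\ge\lambda_1$. After it, $g(Y^*_t/a)\le0$ and $\lambda\e^{-s(t)}\le\lambda_1$. Choose $\lambda'$ in a fixed finite grid in $[\lambda\e^{-S},\lambda]$ with $|\lambda'-\lambda_1|\,\|g\|_\infty\le\eps$. Then, for all $t\le H$,
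\[
\lambda\e^{-s(t)}g(Y_t/a)\ge\lambda_1g(Y^*_t/a)\ge\lambda'g(Y^*_t/a)-\eps.
\]
Put $\kappa(\zeta)=\omega(\lambda'g(\zeta)-3\eps)^2$. The integrand in \eqref{last} is at least $\kappa(Y^*_t/a)$, and $\kappa(Y^*_H/a)=0$. So $\kappa$ has a first positive zero $y\in(\eps,R]$, and $|Y|$ reaches $ay$ by time $H$.

The existence of this zero forces $\lambda'\|g\|_\infty\ge\frac14$ for small $\eps$. Since $G$ is Lipschitz on $[0,R]$, it follows that
\[
\lambda'g(\zeta)-3\eps\ge\lambda'\big[\phi-C_1\eps-G(\zeta-\eps)\big],\qquad\eps\le\zeta\le y,
\]
where $C_1$ depends only on $f,\phi,R$. The right side is at most $-1/\e$ at $\zeta=y$, and hence also for $\zeta>y$. Therefore $\int_\eps^y\sqrt\kappa\ge\chi(\phi-C_1\eps)$. Summing over the grid and applying Lemma~\ref{lem:cross}(i), we bound \eqref{last} by
\[
\exp\big(-a\sqrt{1-\eps}\,\chi(\phi-C_1\eps)+o(a)\big).
\]
By \eqref{pbound} and \eqref{spine}, the same bound holds for $\PP(\mathcal A)$. Let $\eps\downarrow0$ and use Lemma~\ref{lem:chi}(a).
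\end{proof}

\begin{proof}[Lower bound]
Now take $t_0=0$ and $g=\phi+\eps-G$. Choose $\lambda,y$ by Lemma~\ref{lem:chi}(b) at $\phi+\eps$, and choose $y'>y$ with $\lambda g(y')>-1/\e$. Fix $S$ and put $M=\e^{-S}\ip{g(\cdot/a)}{\mu_S}$. Let $\mathcal E$ be the event that the first run hits $ay$ before $-1$ and that all runs born by clock time $S$ stay in $[-ay',ay']$.

For $\lambda'$ near $\lambda$, Lemma~\ref{lem:slow} applies with $h=\lambda'\e^{-S}g$ and $D_s=[-y',y']$. With $H$ the hitting time of $ay$, the restart property gives
\[
\EE[\e^{-\lambda'M};\mathcal E]=q(0,ay)\,\EE_0\Big[\e^{-\int_0^H(1+u(0,Y_t))\dd t};\ \min_{[0,H]}Y>-1\Big].
\]
The function $U(0,\cdot)$ is an increasing function of $g$, so $U(0,Y_t/a)\ge U(0,Y^*_t/a)$. Lemma~\ref{lem:slow} and both parts of Lemma~\ref{lem:cross} therefore yield
\begin{equation}\label{restr}
\EE[\e^{-\lambda'M};\mathcal E]=\e^{-a\Phi_S(\lambda')+o(a)},\qquad
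\Phi_S(\lambda')=\int_0^y\omega\big(\lambda'g\exp(\lambda'\e^{-S}g)\big).
\end{equation}
As $S\to\infty$, $\Phi_S$ and its derivative converge to $\Phi(\cdot,y)$ and its derivative. We may thus fix $S$ so that $\Phi_S'(\lambda)<0$ and $\Phi_S(\lambda)-\lambda\Phi_S'(\lambda)\le\chi(\phi+\eps)+2\eps$.

Under the law proportional to $\e^{-\lambda M}1_{\mathcal E}\PP$, equation \eqref{restr} and Chernoff's inequality show that $M/a\to\Phi_S'(\lambda)$ in probability. Undoing the tilt gives
\[
\PP\big(\mathcal E,\ M\le\tfrac12a\Phi_S'(\lambda)\big)\ge\exp\big(-a[\chi(\phi+\eps)+2\eps]-o(a)\big).
\]
On this event $Z_S\ge ca$ and $Z_S^{-1}\ip{G(\cdot/a)}{\mu_S}\ge\phi+\eps$. By \eqref{mass} we may also impose $Z_S\le a^3$. Lemma~\ref{lem:freeze} then gives $\bar F_T\ge\phi$ with conditional probability tending to one. Let $\eps\downarrow0$.
\end{proof}

\section{Positive occupation time, area and absolute area}\label{sec:ex}

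The LDPs below are strong: the rate functions have compact level sets, and the bounds hold for all open and all closed sets.

\begin{theorem}\label{thm:ABC}
Each of the following families satisfies the LDP with speed $\sqrt{\log T}$.

{\rm(a)} The fraction $A_T/T$, with rate function
\[
\chi^A(\phi)=\inf_{\lambda>0}\int_0^\infty\omega\big(\lambda[\,|2\phi-1|-\erf(z/2)]\big)\,\dd z,\qquad\phi\in[0,1].
\]

{\rm(b)} The scaled area $B_T/(T\sqrt{\log T})$, with rate function $\chi^B(\phi)=c_*|\phi|$. Here $c_*\approx1.38$ is the positive root of
\begin{equation}\label{cstar}
\int_0^{c_*}(t^2-1)\,\e^{t^2}\,\dd t=0.
\end{equation}

{\rm(c)} The scaled absolute area $C_T/(T\sqrt{\log T})$, with a rate function that is infinite for $\phi<2/\sqrt\pi$ and otherwise equals
\[
\chi^C(\phi)=\inf_{\lambda>0}\int_0^\infty\omega\Big(\lambda\Big[\phi-z\erf(z/2)-\frac2{\sqrt\pi}\e^{-z^2/4}\Big]\Big)\,\dd z.
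\]
\end{theorem}

\begin{proof}
The three variables equal $\bar F_T$ for $f(z)=1_{[0,\infty)}(z)$, $z$ and $|z|$. The corresponding functions $G$ are
\[
\tfrac12+\tfrac12\erf(z/2),\qquad z,\qquad z\erf(z/2)+\tfrac2{\sqrt\pi}\e^{-z^2/4}.
\]
Theorem~\ref{thm:ldp} gives the upper tails. In (a) and (b), symmetry gives the lower tails. In (c) we have $G\ge2/\sqrt\pi$, and \eqref{red} is available for arbitrarily large $\Lambda$. So deviations below $2/\sqrt\pi$ have infinite rate.

By Lemma~\ref{lem:chi}(a), the finite tail rates are continuous and increase strictly from $0$ to $\infty$. Taking differences of tails gives the lower bound on open intervals. Enclosing a closed set in two half-lines gives the upper bound.

For the area, \eqref{chi} becomes $\chi^B(\phi)=|\phi|\inf_{\lambda>0}\lambda^{-1}\int_{-1/\e}^\lambda\omega(x)\,\dd x$. At the minimiser, the value $c_*$ satisfies $c_*=\omega(\lambda)$ and $\int_{-1/\e}^\lambda\omega=\lambda c_*$. Substitute $x=(t^2-1)\e^{t^2-1}$, for which $\omega(x)=t$, and integrate by parts. This gives \eqref{cstar}.
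\end{proof}

These results differ from those for resetting to the origin \cite{HMMT}. There the occupation time has speed $T$, with a rate function that is quadratic at $\frac12$ and finite at the endpoints. Here it grows at least linearly away from $\frac12$, by \eqref{corner}, and is infinite at the endpoints. Theorem~\ref{thm:surv}(b) describes the endpoints on the larger scale $(\log T)^{3/2}$. The rate function of the area also has a corner at its zero.

\section{Conclusion}

Resetting to the past does not confine Brownian motion to a stationary state. It nevertheless makes all moments of the search time finite, and it produces LDPs for additive functionals. The rare events are decided early in the life of the walker, and their cost is that of one Brownian path in a potential created by the later resets.

We have not computed the constant in Theorem~\ref{thm:mean}(b), and for $d\ge2$ we have found only the exponential order of the mean search time. Theorem~\ref{thm:ldp} uses the monotonicity of $G$ on $[0,\infty)$. An LDP for the whole occupation measure would have to allow for several long ancestral lines.

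\appendix

\section{Cost of crossing a slowly varying potential}\label{app}

As before, $Y$ has generator $\Delta$ and $Y^*_t=\max_{t'\le t}|Y_{t'}|$.

\begin{lemma}\label{lem:cross}
Let $\kappa\ge0$ be continuous on a neighbourhood of $[0,y]$, let $0\le y_0<y$, and let $a\to\infty$ with $b=b(a)\ge1$.

{\rm(i)} In any dimension, let $H$ be the first time at which $|Y|=ay$. Then
\[
\sup_{|z|\le ay_0}\EE_z\,\e^{-b\int_0^H\kappa(Y^*_t/a)\dd t}\le\exp\Big(-a\sqrt b\,\Big[\int_{y_0}^y\sqrt\kappa-o(1)\Big]\Big).
\]

{\rm(ii)} For $d=1$, let $H$ be the hitting time of $ay$ and fix $\eta>0$. Then
\[
\EE_0\Big[\e^{-b\int_0^H\kappa(Y_t/a)\dd t};\ \min_{[0,H]}Y>-\eta\Big]\ge\exp\Big(-a\sqrt b\,\Big[\int_0^y\sqrt\kappa+o(1)\Big]\Big).
\]
\end{lemma}

\begin{proof}
(i) Divide $[y_0,y]$ into intervals of length $\delta$, and let $\kappa_i$ be the minimum of $\kappa$ on the $i$th one. While $Y^*/a$ crosses this interval, $Y$ moves by at least $a\delta$. It therefore moves by $(1-\eps)a\delta$ in one of $C_\eps$ fixed directions. The time needed to move by $x$ in a fixed direction has Laplace transform $\lambda\mapsto\e^{-x\sqrt\lambda}$. By the strong Markov property, the interval contributes a factor of at most $C_\eps\exp(-(1-\eps)a\delta\sqrt{b\kappa_i})$. Multiply these factors, let $a\to\infty$, and then let $\delta,\eps\downarrow0$.

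(ii) Divide $[0,y]$ into intervals of length $\delta$. Require that $Y$ stays above $ia\delta-\eta$ between its first visits to $ia\delta$ and to $(i+1)a\delta$. Let $k_i^2$ be $b$ times the maximum of $\kappa+\eps$ on $[(i-1)\delta,(i+1)\delta]$. For large $a$, this stage contributes a factor of at least
\[
\frac{\sinh(k_i\eta)}{\sinh(k_i(\eta+a\delta))}\ge\big(1-\e^{-2\eta\sqrt\eps}\big)\,\e^{-k_ia\delta}.
\]
Multiply and take the same limits.
\end{proof}

\end{document}
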